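\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\Lall}{L^{\forall}}
\newcommand{\Las}{L^{=1}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\search}{\mathsf{search}}

\begin{document}

\title{Regularity of Qualitative Tree Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automaton on infinite trees classically accepts when every branch of
some run is accepting. For probabilistic systems it is more natural to
require this of almost every branch. Carayol, Haddad and Serre introduced
the resulting class of \emph{qualitative} tree languages and showed that
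it is incomparable with the class of regular languages. They asked whether
one can decide if a regular language is qualitative, and whether inclusion
and equality of qualitative languages are decidable. We answer both
questions. A regular language is qualitative if and only if it is
topologically closed, which makes the first problem EXPTIME-complete.
Inclusion, equality and regularity of qualitative languages are
undecidable. In contrast, one can decide in polynomial time whether two
qualitative languages are separated by a regular language.
\end{abstract}

\maketitle

\section{Introduction}

A system that depends on chance seldom behaves correctly on all of its
executions. Take a protocol that resends a message over a lossy channel
until the message is acknowledged. There is an execution in which every
copy is lost, yet we consider the protocol correct, because such
executions have probability zero. Randomized back-off and randomized
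leader election are correct in the same sense. A formalism for specifying
these systems must be able to ignore a negligible set of executions.

The executions of a system form an infinite tree, and the standard tool
for reasoning about such trees is the theory of tree automata, due to
Rabin \cite{Rab69}. In this theory a run is accepting when all of its
branches are. The languages so defined are called \emph{regular}. They are
closed under Boolean operations, they are exactly the languages definable
in monadic second-order logic (MSO), and their emptiness and inclusion
problems are decidable.

Carayol, Haddad and Serre \cite{CHS11,CHS14} kept the automata and changed
the notion of acceptance: a run is accepting when a branch chosen by
tossing a fair coin is accepting with probability~$1$. They called the
resulting languages \emph{qualitative}. They proved that these languages
are closed under union and intersection but not under complement, that
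their emptiness is decidable in polynomial time, and that neither the
qualitative nor the regular class contains the other. They left two
questions open. Can one decide whether a given regular language is
qualitative? Are inclusion and equality of qualitative languages
decidable?

Later work has concentrated on emptiness for stronger models. Emptiness is
decidable for automata that combine a condition on all branches with a
condition on almost all branches \cite{Boj16,BGK17}, and for alternating
B\"uchi automata with qualitative acceptance \cite{FPS13}. It is
undecidable for universal co-B\"uchi automata with qualitative acceptance
\cite{BFF21}, and MSO becomes undecidable when it is extended with a
quantifier for ``almost all branches'' \cite{BKS19,BFF21}. The result of
\cite{BFF21} is the closest to the second question. By duality, it says
that universality is undecidable for nondeterministic B\"uchi automata
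whose runs accept with \emph{positive} probability. That is a different
class of languages from the qualitative one.

In this paper we settle both questions. We first show that a regular
language is qualitative exactly when it is topologically closed, that is,
when it is a safety property. This remains true if the qualitative
automaton may use alternation. It follows that the first problem is
EXPTIME-complete. The proof rests on a familiar property of finite Markov
chains: a target that always remains reachable is reached with
probability~$1$ \cite{KS60}. On trees generated by finite transducers,
this property turns a probabilistic condition into one that a classical
automaton can check, and it has been used for this purpose in synthesis
\cite{Sch06,LNV14}. On arbitrary trees the property fails, since a target
can always remain reachable and still have very small probability. By
Rabin's basis theorem, however, a regular language is determined by its
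finitely generated trees. So it cannot notice the failure, whereas a
qualitative language that is not closed must notice it.

We then show that universality of qualitative languages is undecidable,
even for automata whose only goal is to reach an accepting sink. Hence
inclusion and equality are undecidable and, by our characterization, so is
regularity. The reduction starts from the value~$1$ problem for
probabilistic word automata \cite{GO10}. It uses the encoding of coin
tosses by tree directions from \cite{BFF21}, together with a challenge
mechanism similar to one used for games in \cite{CLS18}.

Finally, we consider the problem of separating two qualitative languages
by a regular language. Disjoint qualitative languages need not have such a
separator. We characterize the pairs that do, and we obtain a
polynomial-time algorithm.

\section{Background}

\subsection{Preliminaries}

\subsubsection{Labeled Trees}
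A \emph{node} is a word in $\{0,1\}^\ast$, and the \emph{root} is the
empty word $\epsilon$. Two nodes are \emph{comparable} if one is a prefix
of the other. Every node counts as a prefix of itself. A \emph{branch} is
a word in $\{0,1\}^\omega$. It \emph{meets} a set of nodes if one of its
prefixes is in the set. A \emph{random branch} is obtained by choosing its
letters independently and uniformly.

For a finite alphabet $\Sigma$, a \emph{$\Sigma$-tree} is a function
$t:\{0,1\}^\ast\to\Sigma$. Its \emph{subtree} at a node $u$ is the tree
$t|u$ given by $(t|u)(v)=t(uv)$. A tree $t$ is \emph{regular} if there is
a finite deterministic transducer that, after reading any node $u$, is in
a state with output $t(u)$. We identify a set of nodes with its
characteristic tree, and a tuple of trees with a tree over the product
alphabet.

A \emph{language} is a set of $\Sigma$-trees. The \emph{closure} $\cl(L)$
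of a language $L$ consists of the trees $t$ such that, for every $n$, some
tree in $L$ agrees with $t$ on all nodes of length less than $n$. We say
that $L$ is \emph{closed} if $\cl(L)=L$.

\subsubsection{Antichains}
An \emph{antichain} is a set $X$ of pairwise incomparable nodes. Its
\emph{weight} is $\mu(X)=\sum_{x\in X}2^{-|x|}$, which is the probability
that a random branch meets $X$. We call $X$ \emph{full} if $\mu(X)=1$, and
\emph{dense} if every node is comparable with some element of $X$.

\subsubsection{Tree Automata}
A \emph{nondeterministic parity tree automaton} (NPT) is a tuple
$\A=(\Sigma,Q,\qin,\Delta,\alpha)$, where $Q$ is a finite set of states,
$\qin\in Q$ is initial, $\Delta\subseteq Q\times\Sigma\times Q\times Q$ is
a set of transitions, and $\alpha:Q\to\mathbb{N}$ assigns priorities. It
is \emph{complete} if every state has a transition on every letter. A
\emph{sink} is a state $q$ whose transitions are exactly $(q,a,q,q)$ for
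$a\in\Sigma$. We call $\A$ a \emph{B\"uchi} automaton if its priorities
lie in $\{1,2\}$, and a \emph{reachability} automaton if, in addition,
every state of priority $2$ is a sink.

A \emph{run} of $\A$ on $t$ from $q$ is a $Q$-tree $\rho$ such that
$\rho(\epsilon)=q$ and $(\rho(u),t(u),\rho(u0),\rho(u1))\in\Delta$ for all
$u$. A branch is \emph{good} in $\rho$ if the highest priority that occurs
infinitely often along it is even. We write $\Lall(\A,q)$ for the set of
trees that have a run from $q$ in which every branch is good. Here and
below, we omit $q$ when it is the initial state.

\subsubsection{Stochastic Games}
A \emph{stochastic parity game} is played on a graph whose positions carry
priorities. Each position belongs to Eloise, to Abelard, or to chance. The
players choose successors at their own positions, and chance uses a fixed
distribution. Eloise wins a play if the highest priority that occurs
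infinitely often is even. All strategies in this paper are pure, and they
may depend on the whole history. A strategy of Eloise is \emph{almost
surely winning} if it wins with probability~$1$ against every strategy of
Abelard. We use the following result.

\begin{theorem}[\cite{CJH04,Zie04}]\label{thm:games}
In a finite stochastic parity game, every position has a value $v$ such
that Eloise has a memoryless strategy under which she wins with
probability at least $v$, and Abelard has a memoryless strategy under
which she wins with probability at most $v$, whatever the opponent does.
If Abelard has no positions, then the positions of value $1$ can be found
in polynomial time.
\end{theorem}

\subsection{Regular Languages}
A language is \emph{regular} if it equals $\Lall(\B)$ for some NPT $\B$.
We rely on two theorems of Rabin; see \cite{Tho97} for an exposition.

\begin{theorem}[\cite{Rab69,Rab72}]\label{thm:rabin}
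\leavevmode
\begin{enumerate}
\item A language is regular iff it is definable in MSO, and the
translations are effective.
\item Every nonempty regular language contains a regular tree.
\end{enumerate}
\end{theorem}

A regular tree is itself definable in MSO, since a formula can describe
the labeling of the nodes by the states of its transducer. So fixed
regular trees may be used as parameters in MSO definitions.

Whether $\Lall(\B_1)\subseteq\Lall(\B_2)$ can be decided in exponential
time \cite{MS95}. Deciding whether $\Lall(\B)$ contains all trees is
EXPTIME-hard, as it already is for automata on finite trees \cite{Sei90}.

An NPT $\B$ is \emph{trim} if $\Lall(\B,q)\neq\emptyset$ for every state
$q$. If $\Lall(\B)$ is nonempty, then we can make $\B$ trim by deleting
the states with empty language. For a trim $\B$ we have the standard
identity
\begin{equation}\label{eq:closure}
\cl(\Lall(\B))=\{t : \B \text{ has a run on } t \text{ from } \qin\}.
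\end{equation}
Indeed, a tree in the closure has runs on arbitrarily deep finite parts,
so it has a run by K\"onig's lemma. Conversely, a run can be cut at any
depth and continued by accepting runs on suitable subtrees.

\section{Qualitative Acceptance}

Informally, qualitative acceptance tests a run on one random branch and
requires the test to succeed with probability~$1$. We give the definition
first for nondeterministic automata and then for alternating ones.

\begin{defi}[Qualitative Language \cite{CHS11}]
Let $\A$ be a complete NPT. A run is \emph{almost surely accepting} if a
random branch is good in it with probability~$1$. We write $\Las(\A,q)$
for the set of trees that have such a run from $q$. A language is
\emph{qualitative} if it equals $\Las(\A)$ for some complete NPT $\A$.
\end{defi}

A random branch passes through any given node with positive probability.
So if $\rho$ is an almost surely accepting run on $t$, then
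\begin{equation}\label{eq:subtree}
t|u\in\Las(\A,\rho(u)) \quad\text{for every node } u.
\end{equation}
In particular, such a run never uses a sink of odd priority. Missing
transitions can therefore be directed to such a sink, and completeness is
not a restriction.

An \emph{alternating} automaton \cite{FPS13} is a complete NPT whose
states are divided between Eloise and Abelard. It defines a game on each
tree $t$, starting at $(\epsilon,q)$. At position $(u,p)$, the owner of
$p$ chooses a transition $(p,t(u),p_0,p_1)$. A fair coin then chooses
$d\in\{0,1\}$, and the play moves to $(ud,p_d)$. Priorities are those of
the states. We let $\Las(\A,q)$ be the set of trees on which Eloise has an
almost surely winning strategy. If she owns all the states, then her
strategies amount to runs, and the two definitions agree. Note that the
nodes of a play form a random branch, whichever strategies are used.

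The next lemma is the link between regular languages and probability that
we use throughout. Its second part is an instance of the known agreement
between measure and category for finite-state objects, cf.~\cite{VV12}.

\begin{lem}\label{lem:antichains}
\leavevmode
\begin{enumerate}
\item For every $k\geq1$ there is a dense antichain of weight at most
$2^{-k}$.
\item Every regular dense antichain is full.
\item If a regular language of sets of nodes contains a dense antichain,
then it contains a full antichain.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Enumerate the nodes as $u_1,u_2,\ldots$, put $v_i=u_i0^{k+i}$, and let
$X$ be the set of prefix-minimal elements of $\{v_1,v_2,\ldots\}$. Then
$X$ is an antichain, and $\mu(X)\leq\sum_{i\geq1}2^{-k-i}=2^{-k}$. Some
$x\in X$ is a prefix of $v_i$, and so is $u_i$. Hence $u_i$ is comparable
with $x$, and $X$ is dense.

(2) Let $X$ be a dense antichain generated by a transducer with $m$
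states. Suppose that $u$ has no prefix in $X$. By density, $uv\in X$ for
some $v$, and a shortest such $v$ has length less than $m$. So a random
branch through $u$ meets $X$ within $m$ further steps with probability at
least $2^{-m}$. The probability of avoiding $X$ for $jm$ steps is
therefore at most $(1-2^{-m})^j$, which tends to $0$.

(3) Being a dense antichain is expressible in MSO. So the dense antichains
in the given language form a nonempty regular language. By
Theorem~\ref{thm:rabin} one of them is regular, and by (2) it is full.
\end{proof}

\section{Regular Languages That Are Qualitative}\label{sec:closed}

In this section we start from a regular language and ask whether it has a
qualitative description.

\begin{defi}
The \emph{qualitative definability problem} is: Given an NPT $\B$, decide
whether $\Lall(\B)$ is qualitative.
\end{defi}

The following theorem reduces the problem to a topological condition.

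\begin{theorem}\label{thm:closed}
For a regular language $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is closed.
\item $L$ is qualitative.
\item $L=\Las(\A)$ for some alternating automaton $\A$.
\end{enumerate}
\end{theorem}

The main step is from (3) to (1), and we first describe it informally. A
tree $t$ in the closure of $L$ can be repaired by replacing its subtrees
along an antichain. Because $L$ is qualitative, the repair succeeds on
every full antichain. Because $L$ is regular, it then succeeds on every
dense antichain, including those of very small weight. Such a repair is
almost invisible to a random branch, so it was not needed in the first
place. The first and last steps of this argument are the next two lemmas.
The first extends the pumping lemma of \cite{CHS11} from a single branch
to a closed set of branches of probability zero.

\begin{lem}\label{lem:limit}
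Let $\A$ be an alternating automaton, $t$ a tree, and $X$ a full
antichain. Suppose that for every $n$ there is a tree $t_n\in\Las(\A)$
that agrees with $t$ on all nodes of length less than $n$ and satisfies
$t_n|x=t|x$ for all $x\in X$ with $|x|<n$. Then $t\in\Las(\A)$.
\end{lem}

\begin{proof}
For a tree $s$, let $W(s)=\{q : s\in\Las(\A,q)\}$. Call a function $V$
from nodes to sets of states \emph{consistent} on $s$ if the following
holds for every node $u$ and every $q\in V(u)$. If Eloise owns $q$, then
some transition $(q,s(u),p_0,p_1)$ has $p_0\in V(u0)$ and $p_1\in V(u1)$.
If Abelard owns $q$, then every transition $(q,s(u),p_0,p_1)$ has this
property.

The function $u\mapsto W(s|u)$ is consistent on $s$. This is because each
direction has probability $1/2$, so an almost surely winning strategy
remains almost surely winning after any first round that is compatible
with it.

Let $V_n(u)=W(t_n|u)$. There are countably many nodes and finitely many
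sets of states. So there is a subsequence along which $V_n(u)$ is
eventually constant for every $u$. Let $V(u)$ be this constant. Then
$\qin\in V(\epsilon)$. Consistency at $u$ involves only the label of $u$
and the sets at $u$, $u0$ and $u1$, so $V$ is consistent on $t$. For
$x\in X$ we have $V(x)=W(t|x)$, because $t_n|x=t|x$ for all large $n$.

On $t$, Eloise plays so that every position $(u,q)$ satisfies $q\in V(u)$,
until the play meets $X$. Consistency allows her to do so. When the play
reaches $(x,q)$ with $x\in X$, we have $q\in W(t|x)$, and she switches to
an almost surely winning strategy on $t|x$. Since $X$ is full, the switch
takes place with probability~$1$. So she wins almost surely.
\end{proof}

\begin{lem}\label{lem:small}
Let $\A$ be an alternating automaton and $t$ a regular tree. Suppose that
for every $\eta>0$ there are an antichain $X$ with $\mu(X)\leq\eta$ and a
tree $t'\in\Las(\A)$ that agrees with $t$ on all nodes with no prefix in
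$X$. Then $t\in\Las(\A)$.
\end{lem}

\begin{proof}
Fix $\eta$, $X$ and $t'$, and let $f'$ be an almost surely winning
strategy on $t'$. Let $f$ be a strategy on $t$ that follows $f'$ until the
play meets $X$ and is arbitrary afterwards. Such a strategy exists because
$\A$ is complete. Given a strategy $g$ of Abelard on $t$, define $g'$ on
$t'$ in the same way. The pairs $(f,g)$ and $(f',g')$ induce the same
measure on the plays that do not meet $X$. These plays have total
probability $1-\mu(X)$, and almost all of them are won by Eloise. So $f$
wins on $t$ with probability at least $1-\eta$ against every $g$.

Since $t$ is regular, the game on $t$ is the unfolding of a finite game.
In place of the current node, the finite game records the last direction
and the state of a transducer for $t$. Histories, and hence strategies, of
the two games correspond bijectively. As $\eta$ was arbitrary, the initial
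position of the finite game has value~$1$. By Theorem~\ref{thm:games},
Eloise has an almost surely winning strategy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
All three conditions hold if $L$ is empty. Otherwise, let $\B$ be a trim
NPT with $\Lall(\B)=L$.

Suppose that $L$ is closed. Give every state of $\B$ priority $2$, and
make the automaton complete by adding a sink of priority $1$. A run of the
new automaton is almost surely accepting iff it avoids this sink, that is,
iff it is a run of $\B$. By \eqref{eq:closure}, its qualitative language
is $\cl(L)=L$. So (1) implies (2). Clearly (2) implies (3).

Now let $L=\Las(\A)$ for an alternating automaton $\A$, and assume that
$L$ is not closed. Consider the pairs $(t,\rho)$ such that $t\notin L$ and
$\rho$ is a run of $\B$ on $t$ from its initial state. They form a regular
language, which is nonempty by \eqref{eq:closure}. By
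Theorem~\ref{thm:rabin}, we can fix such a pair that is regular. For each
state $p$ of $\B$, we also fix a regular tree $s_p\in\Lall(\B,p)$. Given
an antichain $X$, let $t[X]$ be the tree obtained from $t$ by replacing
the subtree at each $x\in X$ with $s_{\rho(x)}$.

We first show that $t[X]\in L$ when $X$ is full. Let $X_n$ consist of the
elements of $X$ of length less than $n$, together with the nodes of length
$n$ that have none of these elements as a prefix. Every branch meets the
antichain $X_n$. Follow $\rho$ down to $X_n$, and continue with runs on
the trees $s_p$ in which all branches are good. This shows that
$t[X_n]\in\Lall(\B)=L$. The trees $t[X_n]$ and $t[X]$ agree on all nodes
of length less than $n$, and they have the same subtree at each $x\in X$
with $|x|<n$. By Lemma~\ref{lem:limit}, $t[X]\in\Las(\A)=L$.

Next we show that $t[X]\in L$ when $X$ is dense. The trees $t$, $\rho$ and
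$s_p$ are regular, so the labeling $t[X]$ is definable in MSO from $X$: a
formula runs the transducer for $(t,\rho)$ from the root, and starts the
transducer for $s_{\rho(x)}$ at each $x\in X$. Hence the antichains $X$
with $t[X]\notin L$ form a regular language. We have seen that it contains
no full antichain. By Lemma~\ref{lem:antichains}(3), it contains no dense
antichain.

By Lemma~\ref{lem:antichains}(1), there are now antichains $X$ of
arbitrarily small weight with $t[X]\in\Las(\A)$. Since $t$ is regular,
Lemma~\ref{lem:small} gives $t\in L$, which contradicts the choice of $t$.
So (3) implies (1).
\end{proof}

The theorem can be read in two directions. The set of trees in which every
node has a descendant labeled $a$ is regular and, over $\{a,b\}$, not
closed. So it is not qualitative, even with alternation. The set of trees
in which almost every branch has infinitely many $a$'s is qualitative and
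not closed. So it is not regular.

\begin{theorem}\label{thm:exptime}
The qualitative definability problem is EXPTIME-complete.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:closed}, we must decide whether $\Lall(\B)$ is closed.
If it is empty, the answer is yes. Otherwise we make $\B$ trim, which
takes one emptiness test per state. Let $\B'$ be the trim automaton with
all priorities changed to $2$. By \eqref{eq:closure}, the language is
closed iff $\Lall(\B')\subseteq\Lall(\B)$. All of this takes exponential
time.

For hardness, take an NPT $\B$ over $\Sigma$. Let $K$ be the set of pairs
$(t,Y)$, with $Y$ a set of nodes, such that $t\in\Lall(\B)$ or
$Y\neq\emptyset$. An NPT for $K$ can be built in polynomial time. Every
pair lies in $\cl(K)$, since we can add a very deep node to $Y$. So $K$ is
closed iff it contains all pairs, which holds iff $\Lall(\B)$ contains all
trees.
\end{proof}

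\section{Inclusion and Regularity}\label{sec:undecidable}

We now start from qualitative languages. The basic problem is the
following special case of both inclusion and equality.

\begin{defi}
The \emph{qualitative universality problem} is: Given a complete NPT $\A$
over $\Sigma$, decide whether $\Las(\A)$ contains every $\Sigma$-tree.
\end{defi}

A \emph{simple probabilistic automaton} is a tuple
$\PA=(\Gamma,S,s_0,\delta,F)$, where $\Gamma$ is a nonempty finite
alphabet, $S$ is a finite set of states, $s_0\in S$, $F\subseteq S$, and
$\delta:S\times\Gamma\to S\times S$. In state $s$, on letter $a$, it moves
to each of the two components of $\delta(s,a)$ with probability $1/2$. The
components may be equal. For $w\in\Gamma^\ast$, let $\PA(w)$ be the
probability of being in $F$ after reading $w$ from $s_0$. The \emph{value}
of $\PA$ is $\sup_w\PA(w)$.

\begin{theorem}[\cite{GO10}; see also \cite{FGHO14}]\label{thm:value}
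It is undecidable whether a simple probabilistic automaton has value~$1$.
\end{theorem}

We transform $\PA$ into a tree automaton that reads each branch as a
sequence of words separated by a new letter $\#$. The automaton tries to
see $\PA$ reject one of these words. As in \cite{BFF21}, it simulates a
coin toss of $\PA$ by sending the two outcomes to the two children, in an
order of its choice. This prevents the labels of the tree from taking
advantage of the outcomes. We must also deal with a word that never ends.
For this the automaton may issue a challenge, in the manner of
\cite{CLS18}. Here it does so by pointing to a single branch without $\#$
and accepting everywhere off that branch.

Formally, $\A_\PA$ has alphabet $\Gamma\cup\{\#\}$, states
$S\cup\{\search,\top,\bot\}$, and initial state $s_0$. The states $\top$
and $\bot$ are sinks. The priority of $\top$ is $2$, and all other
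priorities are $1$. The remaining transitions are as follows, for $s\in S$
and $a\in\Gamma$:
\begin{enumerate}
\item $(s,a,s',s'')$ and $(s,a,s'',s')$, where $\delta(s,a)=(s',s'')$.
\item $(s,\#,s_0,s_0)$ if $s\in F$, and $(s,\#,\top,\top)$ if $s\notin F$.
\item $(q,a,\search,\top)$ and $(q,a,\top,\search)$, for
$q\in S\cup\{\search\}$.
\item $(\search,\#,\bot,\bot)$.
\end{enumerate}
This is a complete reachability automaton.

\begin{lem}\label{lem:reduction}
$\Las(\A_\PA)$ contains every tree iff the value of $\PA$ is less
than~$1$.
\end{lem}

\begin{proof}
\emph{Only If:} Suppose that the value is $1$. For $i\geq1$, choose a word
$w_i$ with $\PA(w_i)\geq1-2^{-i-1}$. Then $\prod_i\PA(w_i)\geq1/2$. Let
$t$ be the tree in which every branch is labeled $w_1\#w_2\#\cdots$, and
let $\rho$ be any run on $t$ from $s_0$.

If $\rho$ uses the state $\search$, then this state is passed down a
branch until it reads $\#$. So $\rho$ uses $\bot$ and is not almost surely
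accepting.

Otherwise, $\rho$ uses no transition of type (3) or (4). At a node with
state $s\in S$ and label $a\in\Gamma$, the next state on a random branch
is each component of $\delta(s,a)$ with probability $1/2$, whichever order
$\rho$ has chosen. The label of a node depends only on its length. So the
states on a random branch are distributed as the computations of $\PA$ on
$w_1,w_2,\ldots$, up to the first rejection. The probability of never
reaching $\top$ is $\prod_i\PA(w_i)\geq1/2$. Hence
$t\notin\Las(\A_\PA)$.

\emph{If:} Suppose that $\PA(w)\leq c<1$ for all $w$, and let $t$ be any
tree. We build a run in \emph{blocks}. Each block starts at a node $u$
that has state $s_0$, and the first block starts at the root. There are
two cases.

If some branch of $t|u$ contains no $\#$, then we use transitions of type
(3) along it. Every other branch through $u$ reaches $\top$, and no new
block is started.

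Otherwise, let $X$ be the antichain of the prefix-minimal nodes of $t|u$
that are labeled $\#$. Every branch meets $X$, so by K\"onig's lemma only
finitely many nodes have no prefix in $X$. At each of these nodes, choose
one of the two orders in (1), independently and uniformly at random. Fix
$x\in X$, and let $w_x\in\Gamma^\ast$ be the word formed by the labels of
the proper prefixes of $x$ in $t|u$. The states on the path to $x$ are
distributed as a computation of $\PA$ on $w_x$. So the state at $x$ lies
in $F$ with probability $\PA(w_x)\leq c$. Let $X_F\subseteq X$ be the set
of nodes whose state lies in $F$. The expected value of $\mu(X_F)$ is at
most $c$, and we fix a choice of orders for which $\mu(X_F)\leq c$. At the
nodes of $X$ we use transitions of type (2). The children of nodes in
$X_F$ start new blocks, and the children of the other nodes of $X$ have
state $\top$.

In the resulting run, a random branch that enters a block enters a further
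block with probability at most $c$. So, with probability~$1$, it has a
last block. Of the branches whose last block is a given one, at most one
fails to reach $\top$. As there are countably many blocks, the run is
almost surely accepting.
\end{proof}

The language of all trees is qualitative. Theorem~\ref{thm:value} and
Lemma~\ref{lem:reduction} therefore give the following.

\begin{theorem}\label{thm:inclusion}
Universality, inclusion and equality of qualitative languages are
undecidable, even for reachability automata. \qed
\end{theorem}

The characterization of Section~\ref{sec:closed} lets us use the same
reduction for the converse of the qualitative definability problem.

\begin{theorem}\label{thm:regularity}
It is undecidable whether $\Las(\A)$ is regular, even for reachability
automata $\A$.
\end{theorem}

\begin{proof}
Let $L=\Las(\A_\PA)$. Take any tree, and relabel all nodes of length at
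least $n$ with a fixed letter of $\Gamma$. On the new tree, use no
transition of type (3) at nodes of length less than $n$. Each node of
length $n$ then has a state in $S\cup\{\top\}$. Below each such node with
a state in $S$, send $\search$ down the leftmost branch. This run is
almost surely accepting. So $\cl(L)$ contains every tree.

If $L$ is regular, then it is closed by Theorem~\ref{thm:closed}, and
hence contains every tree. The converse is clear. By
Lemma~\ref{lem:reduction}, $L$ is regular iff the value of $\PA$ is less
than~$1$.
\end{proof}

\section{Separation by Regular Languages}\label{sec:separation}

Although we cannot decide whether a qualitative language is regular, we
may ask whether a regular language approximates it well enough to
distinguish it from a second one. We say that $R$ \emph{separates} $L_1$
from $L_2$ if $L_1\subseteq R$ and $R\cap L_2=\emptyset$. The two
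languages are \emph{separable} if some regular language separates them.
This relation is symmetric, because regular languages are closed under
complement.

\begin{defi}
The \emph{regular separability problem} is: Given complete NPTs $\A_1$ and
$\A_2$ over the same alphabet, decide whether $\Las(\A_1)$ and
$\Las(\A_2)$ are separable.
\end{defi}

Fix $\A_1$ and $\A_2$, with state sets $Q_1$ and $Q_2$. We call a pair
$(p,q)\in Q_1\times Q_2$ separable if $\Las(\A_1,p)$ and $\Las(\A_2,q)$
are separable. The obstacle to separation turns out to be a set of pairs
within which we can always satisfy either automaton, though perhaps not
both at once.

\begin{defi}[Two-sided Set]
A \emph{joint run} from $(p,q)$ is a triple $(t,\rho_1,\rho_2)$, where
$\rho_1$ is a run of $\A_1$ on $t$ from $p$ and $\rho_2$ is a run of
$\A_2$ on $t$ from $q$. It \emph{stays in} $S\subseteq Q_1\times Q_2$ if
$(\rho_1(u),\rho_2(u))\in S$ for all $u$. It is \emph{$i$-accepting} if
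$\rho_i$ is almost surely accepting. We let $\Phi(S)$ be the set of pairs
from which, for each $i\in\{1,2\}$, there is an $i$-accepting joint run
that stays in $S$. Note that $\Phi(S)\subseteq S$. We call $S$
\emph{two-sided} if $\Phi(S)=S$.
\end{defi}

\begin{lem}\label{lem:phi}
The set $\Phi(S)$ can be computed in polynomial time. If a pair has an
$i$-accepting joint run that stays in $S$, then it has one that is
regular.
\end{lem}

\begin{proof}
Consider the following finite game without Abelard. A position records a
pair of states and the last direction. Eloise chooses a letter, and a
transition of each automaton on that letter. A fair coin then chooses the
direction. Priorities are taken from $\A_i$, and every pair outside $S$ is
replaced by a losing sink. An almost surely winning strategy never reaches
this sink. So such strategies correspond to the $i$-accepting joint runs
that stay in $S$, and memoryless ones give regular joint runs. The game
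has polynomial size, and both claims follow from Theorem~\ref{thm:games}.
\end{proof}

We first show that the pairs removed by $\Phi$ are separable.

\begin{lem}\label{lem:separate}
If every pair outside $S$ is separable, then every pair outside $\Phi(S)$
is separable.
\end{lem}

\begin{proof}
Let $(p,q)\notin\Phi(S)$. By symmetry, we may assume that no $1$-accepting
joint run from $(p,q)$ stays in $S$.

For each $(p',q')\notin S$, choose a regular language that separates
$\Las(\A_2,q')$ from $\Las(\A_1,p')$. For $q'\in Q_2$, let $K_{q'}$ be the
intersection of these languages over all $p'$ with $(p',q')\notin S$. An
empty intersection is the set of all trees. Then $K_{q'}$ is regular, it
contains $\Las(\A_2,q')$, and it is disjoint from $\Las(\A_1,p')$ whenever
$(p',q')\notin S$.

Let $R$ be the set of trees $t$ that have a run $\rho_2$ of $\A_2$ from
$q$ such that $t|u\in K_{\rho_2(u)}$ for all $u$. This language is
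definable in MSO, and it contains $\Las(\A_2,q)$ by \eqref{eq:subtree}.
Suppose that some $t\in R$, with witness $\rho_2$, also has an almost
surely accepting run $\rho_1$ of $\A_1$ from $p$. By \eqref{eq:subtree},
for every $u$ we have
\[
t|u\in\Las(\A_1,\rho_1(u))\cap K_{\rho_2(u)},
\]
and hence $(\rho_1(u),\rho_2(u))\in S$. So $(t,\rho_1,\rho_2)$ is
$1$-accepting and stays in $S$, contrary to our assumption. Thus $R$
separates $\Las(\A_2,q)$ from $\Las(\A_1,p)$.
\end{proof}

It remains to show that no pair in a two-sided set is separable. We build
trees out of pieces that favor $\A_1$ and $\A_2$ in turn. The weight of
the exits of a piece determines whether a random branch can remain in it,
and so determines which automaton accepts. By
Lemma~\ref{lem:antichains}, we can change these weights in a way that a
given classical automaton does not detect. To make this precise, we need a
standard form of composition for parity automata.

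Let $I$ be a finite set of \emph{sorts}. A \emph{context} is a triple
$(t,X,h)$, where $t$ is a tree, $X$ is an antichain that does not contain
the root, and $h:X\to I$. The elements of $X$ are its \emph{holes}. A
\emph{system} assigns a context $C_\iota$ to each $\iota\in I$. Its
\emph{unfolding} from $\iota$ is obtained by starting with $C_\iota$,
replacing the subtree at each hole $x$ with a copy of $C_{h(x)}$, and
repeating this forever. Since no hole is a root, the result is a
well-defined tree. We call the copies its \emph{pieces}.

Let $\B$ be an NPT. A \emph{partial run} of $\B$ on $(t,X,h)$ assigns
states to the holes and to the nodes with no prefix in $X$. It must obey
the transitions of $\B$ at the latter nodes, and every branch that does
not meet $X$ must be good. Its \emph{profile} consists of the state at the
root and the set of triples $(h(x),r_x,m_x)$ for $x\in X$. Here $r_x$ is
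the state at $x$, and $m_x$ is the highest priority on the path from the
root to $x$. There are finitely many possible profiles. Two contexts are
\emph{$\B$-equivalent} if their partial runs have the same set of
profiles.

\begin{lem}\label{lem:replace}
Let $(C_\iota)$ and $(C'_\iota)$ be systems such that $C_\iota$ and
$C'_\iota$ are $\B$-equivalent for every $\iota$. Let $T$ and $T'$ be
their unfoldings from the same sort. Then $T\in\Lall(\B)$ iff
$T'\in\Lall(\B)$.
\end{lem}

\begin{proof}
Take a run on $T$ from the initial state in which every branch is good. It
induces a partial run on each piece. We define a run on $T'$ piece by
piece, and we match each piece of $T'$ with a piece of $T$ that has the
same sort and the same state at its root. The first pieces are matched
with each other. If $P'$ is matched with $P$, then we give $P'$ a partial
run with the same profile as the one on $P$. For each hole $x'$ of $P'$,
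we choose a hole $x$ of $P$ with the same triple, and we match the piece
at $x'$ with the piece at $x$.

A branch of $T'$ that has a last piece is good, by the definition of a
partial run. Suppose that a branch passes through infinitely many pieces.
Then the matched pieces determine a branch of $T$, and the two branches
see the same highest priority in corresponding pieces. So the highest
priority seen infinitely often is the same on both, and it is even. Hence
$T'\in\Lall(\B)$. The converse is symmetric.
\end{proof}

\begin{lem}\label{lem:inseparable}
No pair in a two-sided set is separable.
\end{lem}

\begin{proof}
Let $S$ be two-sided, let $(q_1,q_2)\in S$, and let $\B$ be any NPT. We
find trees $T_1\in\Las(\A_1,q_1)$ and $T_2\in\Las(\A_2,q_2)$ such that
$\Lall(\B)$ contains both or neither.

The sorts are the pairs $(s,i)\in S\times\{1,2\}$, and we call $i$ the
\emph{phase}. For each sort $(s,i)$, Lemma~\ref{lem:phi} gives a regular
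$i$-accepting joint run $(t,\rho_1,\rho_2)$ from $s$ that stays in $S$. We
fix one. For an antichain $X$ that does not contain the root, let
$C_{s,i}[X]$ be the context $(t,X,h)$, where
\[
h(x)=\bigl((\rho_1(x),\rho_2(x)),\,3-i\bigr).
\]

By Lemma~\ref{lem:antichains}(1), there is a dense antichain $Y$ with
$\mu(Y)\leq1/2$. It does not contain the root. Since the joint run is
regular, MSO can express, as a property of $X$, that $C_{s,i}[X]$ has a
partial run with a given profile. So the antichains $X$ without the root
for which $C_{s,i}[X]$ is $\B$-equivalent to $C_{s,i}[Y]$ form a regular
language. This language contains $Y$. By Lemma~\ref{lem:antichains}(3), it
contains a full antichain $Z_{s,i}$.

For $j\in\{1,2\}$, consider the system that assigns to the sort $(s,i)$
the context $C_{s,i}[Y]$ if $i=j$, and the context $C_{s,i}[Z_{s,i}]$ if
$i\neq j$. Let $T_j$ be its unfolding from the sort $((q_1,q_2),1)$. By
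Lemma~\ref{lem:replace}, $T_1\in\Lall(\B)$ iff $T_2\in\Lall(\B)$.

We claim that $T_j\in\Las(\A_j,q_j)$. Label each piece by the component
$\rho_j$ of its joint run. By the choice of $h$, these labelings agree at
the holes, so they form a run of $\A_j$ on $T_j$ from $q_j$. The phases
alternate along every branch. A random branch that enters a piece of phase
$3-j$ leaves it with probability~$1$. One that enters a piece of phase $j$
leaves it with probability at most $1/2$. So, with probability~$1$, a
random branch has a last piece, and this piece has phase $j$. The joint
run of a piece of phase $j$ is $j$-accepting. Hence the branches that
remain in such a piece and are not good have probability zero. There are
countably many pieces, so the run is almost surely accepting.
\end{proof}

\begin{theorem}\label{thm:separability}
The languages $\Las(\A_1)$ and $\Las(\A_2)$ are separable iff the pair of
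initial states lies in no two-sided set. The regular separability problem
is in PTIME.
\end{theorem}

\begin{proof}
Start with $Q_1\times Q_2$ and apply $\Phi$ repeatedly. After at most
$|Q_1||Q_2|$ steps we reach a two-sided set $S^\ast$, which may be empty.
By Lemma~\ref{lem:separate} and induction, every pair outside $S^\ast$ is
separable. By Lemma~\ref{lem:inseparable}, no pair in $S^\ast$, or in any
other two-sided set, is separable. By Lemma~\ref{lem:phi}, $S^\ast$ can be
computed in polynomial time.
\end{proof}

The proof of Lemma~\ref{lem:separate} is effective, so a separator can be
computed when one exists. The polynomial bound applies only to the
decision problem.

For an example, let $\Sigma=\{a,b\}$. Let $L_a$ be the set of trees in
which almost every branch has finitely many $a$'s, and define $L_b$
likewise. These languages are disjoint. Each is defined by an automaton
that remembers the last letter. From every pair of states, the tree
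labeled only by $b$ gives a $1$-accepting joint run, and the tree labeled
only by $a$ gives a $2$-accepting one. So the set of all pairs is
two-sided, and no regular language separates $L_a$ from $L_b$. There is no
such example with B\"uchi automata.

\begin{cor}
If $\A_1$ and $\A_2$ are complete B\"uchi automata and $\Las(\A_1)$ and
$\Las(\A_2)$ are disjoint, then these languages are separable.
\end{cor}

\begin{proof}
Otherwise the initial pair lies in a two-sided set. Define the contexts
$C_{s,i}[X]$ as in the proof of Lemma~\ref{lem:inseparable}. For the sort
$(s,i)$, take as holes the prefix-minimal nodes among the non-root nodes
at which $\rho_i$ has priority $2$. This antichain is full. In the
unfolding from the initial pair, almost every branch passes through
infinitely many pieces of each phase, so it sees priority $2$ infinitely
often in both runs. The unfolding therefore lies in both languages, which
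is a contradiction.
\end{proof}

\section{Discussion and Future Work}

Regular and qualitative languages are defined by the same automata, and
they differ only in whether a set of branches of probability zero may be
ignored. We have shown that the two classes share nothing except the
closed regular languages. As a result, it is EXPTIME-complete to decide
whether a regular language is qualitative. It is undecidable whether a
qualitative language is regular, and so are inclusion and equality of
qualitative languages. Separation by a regular language is decidable in
polynomial time. Both positive results come from the same fact: MSO cannot
tell a dense antichain of small weight from a suitably chosen full one.

Several questions remain. The class of languages defined by runs that
accept with positive probability was also studied in \cite{CHS14}. It
contains regular languages that are not closed, such as the set of trees
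with at least one $a$, and we do not know whether its regular members can
be recognized effectively. We also do not know whether one can decide if
two regular languages are separated by a qualitative one. Finally, our
separators are obtained by nesting MSO definitions once for each
application of $\Phi$. It would be useful to know how large an automaton
for a separator has to be.

\end{document}
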